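\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gind}{G_{\mathrm{ind}}}

\title[Fixed points of the infinite special unitary group]{Extreme amenability of the infinite special unitary group and its failure in the direct-limit topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\SU(\infty)$ is extremely amenable for every bi-invariant
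metric that is continuous on each $\SU(n)$. This extends a theorem of
Cacciatori, Shioya, Ursino and Yokota from the trace norm to, among others,
all Schatten quasi-norms. In the direct-limit topology, $\SU(\infty)$ is not
extremely amenable, and neither is any nontrivial direct limit of an
increasing sequence of compact groups. Nevertheless, every abelian subgroup
of $\SU(\infty)$ has a fixed point in every flow, so the group has no free
action on a compact space. These results answer two questions of Pestov.
The proofs use, respectively, concentration on conjugacy classes, Oliver's
actions on disks, and the Sullivan conjecture. We also determine which
weighted trace norms make $\SU(\infty)$ whirly amenable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff
space with a continuous $G$-action. The group is \emph{extremely amenable}
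if each of its flows has a fixed point. Locally compact groups lie at the
opposite extreme, since each of them acts freely on some flow
\cite{Veech}. Many extremely amenable groups come from the theorem of
Gromov and Milman \cite{GM} on \emph{L\'evy groups}, which have a dense
increasing union of compact subgroups whose Haar measures concentrate.
Polish L\'evy groups are even \emph{whirly amenable} \cite{GTW,PestovW}:
every flow carries an invariant regular Borel probability measure, and
every such measure is supported on the fixed points.

Refining the topology of a group creates new flows. We ask how far the
topology of
\[
  \SU(\infty):=\bigcup_{n\ge2}\SU(n)
\]
can be refined before fixed points disappear. In the Hilbert--Schmidt
topology this is a L\'evy group \cite{GM}. Cacciatori, Shioya, Ursino and
Yokota \cite{CSUY} recently proved that its trace-norm completion $\SU_1(H)$,
where $H=\ell^2$, is extremely amenable although it is not a L\'evy group.
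The finest group topology for which all inclusions of the $\SU(n)$ are
continuous is the \emph{direct-limit topology}; we write $\Gind$ for the
resulting group. Pestov asked whether $\Gind$ is extremely amenable
\cite[Question~19]{Pestov40}, and this is left open in \cite{CU} and
\cite[Remark~14]{CSUY}. He also asked whether Veech's theorem extends to
all groups that, like $\Gind$, are $k_\omega$-spaces
\cite[Question~4]{Pestov40}.

Our first result covers all bi-invariant topologies. Recall that a
\emph{SIN group} is a topological group with a basis of
conjugation-invariant identity neighborhoods.

\begin{thm}\label{thm:SIN}
Let $G$ be a SIN group. Suppose that there is a homomorphism
$\SU(\infty)\to G$ with dense image that is continuous on each $\SU(n)$.
Then $G$ is whirly amenable, and hence extremely amenable.
\end{thm}

For example, for $0<p\le1$ the completion $\SU_p(H)$ of $\SU(\infty)$ in
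the metric $\Tr|u-v|^p$ is extremely amenable. The case $p=1$ is
\cite[Theorem~1]{CSUY}. For $p<1$ the topology is strictly finer than the
trace-norm topology, and the group is not L\'evy, by
\cite[Theorem~7]{CSUY}.

Without bi-invariance the conclusion fails, and both of Pestov's questions
have negative answers.

\begin{thm}\label{thm:limit}
Let $K_1\subseteq K_2\subseteq\cdots$ be compact Hausdorff groups, each
a closed subgroup of the next, and give $G=\bigcup_nK_n$ the direct-limit
topology.
\begin{enumerate}
\item If the $K_n$ are Lie groups, then $G$ has a metrizable flow in which
every stabilizer meets every $K_n$ in a solvable group.
\item If $G$ is nontrivial, then $G$ is not extremely amenable.
\end{enumerate}
In particular, $\Gind$ has a flow in which even $\SU(2)$ fixes no point.
\end{thm}

\begin{thm}\label{thm:toral}
The following subgroups have a fixed point in every flow of $\Gind$:
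\begin{enumerate}
\item every closed subgroup of some $\SU(n)$ whose identity component is a
torus and whose group of components has prime-power order;
\item every abelian subgroup of $\SU(\infty)$.
\end{enumerate}
In particular, $\Gind$ does not act freely on any flow.
\end{thm}

A compact connected solvable Lie group is a torus. So
Theorems~\ref{thm:limit} and~\ref{thm:toral} give an exact statement:
\emph{a closed connected subgroup of $\SU(n)$ has a fixed point in every
flow of $\Gind$ if and only if it is abelian.}

\paragraph{Methods and earlier work.}
From \cite{CSUY} we take the strategy of proving that observables are
almost invariant under a fixed $\SU(k)$. There it is carried out by a
spectral gap and trace-norm duality, which require Lipschitz control of
derivatives. Such control is unavailable for a general bi-invariant metric.
We instead write each element of $\SU(k)$ as a product of two commutators
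and apply the Gromov--Milman inequality to conjugates of matrices that
differ from the identity by bounded rank.

The flow in Theorem~\ref{thm:limit}(1) is an inverse limit of the disks
constructed by Oliver \cite{Oliver}. The use of towers of equivariant maps
to remove fixed points goes back to Conner and Floyd \cite{CF}.
Theorem~\ref{thm:toral} is a result of Borsuk--Ulam type. Such results were
brought into the study of extreme amenability by Farah and Solecki
\cite{FS}, and Chirvasitu \cite[Proposition~1.7]{Chirvasitu} found
torus-fixed points in equivariant compactifications of contractible free
actions. Since $\SU(\infty)$ is not highly connected, the usual
connectivity arguments do not apply here. We replace them by a theorem of
McGibbon \cite{McGibbon} on infinite loop spaces.

To see what happens between the trace norm and the direct limit, take
weights $w_j\ge1$ and put $W:=\diag(w_1,w_2,\dots)$. For a matrix $A$ with
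finitely many nonzero entries set
\[
  \|A\|_w:=\|WAW\|_{S_1},
\]
where $\|\cdot\|_{S_1}$ is the trace norm. Let $G_w$ be $\SU(\infty)$ with
the topology given by $\|u-v\|_w$. Its completion is a Banach--Lie group
with the same flows.

\begin{prop}\label{prop:weights}
The group $G_w$ is whirly amenable if and only if
$\sum_jw_j^{-2}=\infty$. Moreover, there is a sequence $(c_j)$ such that
$G_w$ is not extremely amenable whenever $w_j\ge c_j$ for all $j$.
\end{prop}

This is proved in Section~\ref{sec:weights}. We do not determine the exact
growth of the weights at which extreme amenability is lost, nor which
disconnected solvable subgroups have fixed points in all flows of $\Gind$.

\section{Preliminaries and invariant measures}\label{sec:prelim}

We write $X^K$ for the set of points of $X$ fixed by $K$, and
$[a,b]:=aba^{-1}b^{-1}$. The Haar probability measure of $\SU(n)$ is
$\nu_n$. All measures on flows are regular Borel probability measures.

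For an increasing sequence of compact groups $K_n$, the finest group
topology on $\bigcup_nK_n$ making the inclusions continuous agrees with the
direct limit of the topological spaces $K_n$ \cite{TSH}. Thus the
definitions in \cite{CSUY} and \cite{Pestov40} coincide.

\begin{lem}\label{lem:continuity}
An action of $G=\bigcup_nK_n$ on a compact Hausdorff space $X$ is
continuous for the direct-limit topology if its restriction to each $K_n$
is continuous.
\end{lem}

\begin{proof}
Pull back the compact-open topology along $G\to\operatorname{Homeo}(X)$.
This gives a group topology on $G$ for which the action and all inclusions
$K_n\to G$ are continuous. The direct-limit topology is finer.
\end{proof}

\begin{lem}\label{lem:whirly}
Let $\SU(\infty)\to G$ be a homomorphism into a topological group, with
dense image and continuous on each $\SU(n)$. Suppose that
\begin{equation}\label{eq:vanishing}
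  \int_X|\varphi(hx)-\varphi(x)|\,d\mu(x)=0
\end{equation}
for every $G$-flow $X$, every invariant measure $\mu$ on $X$, every
$\varphi\in C(X,[0,1])$ and every $h\in\SU(\infty)$. Then $G$ is whirly
amenable and extremely amenable.
\end{lem}

\begin{proof}
Let $X$ be a flow. A weak-$^*$ cluster point of the images of $\nu_n$ under
an orbit map is invariant under every $\SU(n)$, and by density under $G$.
So invariant measures exist. If $\mu$ is one of them, the continuous
integrand in \eqref{eq:vanishing} vanishes on the nonempty set
$\operatorname{supp}\mu$. As $\varphi$ and $h$ are arbitrary, this set is
fixed pointwise by $\SU(\infty)$, and hence by $G$.
\end{proof}

Let $\alpha_m$ be the concentration function of $\SU(m)$ for the
Hilbert--Schmidt metric:
\[
  \alpha_m(\delta):=\sup\{1-\nu_m(B_\delta)\mid \nu_m(B)\ge1/2\},
\]
where $B_\delta$ is the open $\delta$-neighborhood of the Borel set $B$.
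By \cite{GM}, there are absolute constants $C,c>0$ with
\begin{equation}\label{eq:GM}
  \alpha_m(\delta)\le Ce^{-cm\delta^2};
\end{equation}
see also \cite[\S5]{CSUY}. Suppose that a continuous function
$F:\SU(m)\to[0,1]$ varies by at most $\omega$ between points at distance
less than $\delta$, and let $M$ be a median of $F$. Applying the definition
to $\{F\le M\}$ and $\{F\ge M\}$ shows that $|F-M|\le\omega$ outside a set
of measure at most $2\alpha_m(\delta)$. Therefore
\begin{equation}\label{eq:median}
  \int|F-M|\,d\nu_m\le\omega+2\alpha_m(\delta).
\end{equation}

\section{Extreme amenability via concentration on conjugacy classes}
\label{sec:SIN}

In this section $X$ is a flow of $\Gind$, $\mu$ is an invariant measure on
$X$, and $\varphi\in C(X,[0,1])$. Put
\[
  \ell(g):=\int_X|\varphi(gx)-\varphi(x)|\,d\mu(x).
\]
Invariance of $\mu$ gives $\ell(gg')\le\ell(g)+\ell(g')$. For an integer
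$r\ge2$ and $\delta>0$, let $\omega_r(\delta)$ be the supremum of
$|\varphi(ax)-\varphi(x)|$ over all $x\in X$ and all $a\in\SU(\infty)$ with
\[
  \rank(a-I)\le r,\qquad \|a-I\|_{\op}\le\delta.
\]

\subsection{Commutators with a complementary subgroup}

Fix $m\ge k\ge2$ and $\delta>0$. Let $\Gamma\cong\SU(m)$ be the subgroup
acting on the coordinates $k+1,\dots,k+m$. It commutes with $\SU(k)$. Set
\[
  \eta:=\omega_{4k}(2\delta)+2\alpha_m(\delta).
\]

\begin{lem}\label{lem:commutator}
If $v\in\Gamma$ and $g\in\SU(\infty)$ satisfies $\rank(g-I)\le2k$, then
\[
  \int_\Gamma\ell\bigl(u[v,g]u^{-1}\bigr)\,d\nu_m(u)\le2\eta.
\]
\end{lem}

\begin{proof}
Write $g_u:=ugu^{-1}$, and for $x\in X$ put $F_x(u):=\varphi(g_ux)$.
Suppose $u,u'\in\Gamma$ are at Hilbert--Schmidt distance less than
$\delta$. Then
\[
  g_{u'}g_u^{-1}-I=(g_{u'}-g_u)g_u^{-1}
\]
has rank at most $4k$ and operator norm at most $2\delta$. Hence
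$|F_x(u')-F_x(u)|\le\omega_{4k}(2\delta)$. By \eqref{eq:median} and right
invariance of Haar measure,
\[
  \int_\Gamma|F_x(uv)-F_x(u)|\,d\nu_m(u)\le2\eta.
\]
Now integrate over $x$. For fixed $u$, the substitution $y=g_ux$ preserves
$\mu$, so
\[
  \int_X|F_x(uv)-F_x(u)|\,d\mu(x)
  =\ell(g_{uv}g_u^{-1})=\ell\bigl(u[v,g]u^{-1}\bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:estimate}
Every $h\in\SU(k)$ satisfies
\begin{equation}\label{eq:main-estimate}
  \ell(h)\le4\omega_{4k}(2\delta)+8\alpha_m(\delta).
\end{equation}
\end{prop}

\begin{proof}
First, $h=[a,b]$ for some $a,b\in\SU(k)$. Indeed, in an orthonormal basis
in which $h=\diag(\lambda_1,\dots,\lambda_k)$, take
$a=\diag(\lambda_1,\lambda_1\lambda_2,\dots,\lambda_1\cdots\lambda_k)$ and
let $b$ be the cyclic shift $e_i\mapsto e_{i+1}$. Then multiply $a$ and $b$
by scalars to make their determinants one.

For $t\in\SU(k)$ let $t'\in\Gamma$ be its copy on the coordinates
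$k+1,\dots,2k$. The matrix
\[
  s:=\begin{pmatrix}0&-I_k\\ I_k&0\end{pmatrix}\in\SU(2k)
\]
satisfies $st's^{-1}=t$. Thus $[(h')^{-1},s]=(h')^{-1}h$, and
\begin{equation}\label{eq:two-commutators}
  h=[(h')^{-1},s]\,[a',b'].
\end{equation}
Both factors are commutators of the kind considered in
Lemma~\ref{lem:commutator}. Conjugate \eqref{eq:two-commutators} by
$u\in\Gamma$, which leaves $h$ unchanged. Subadditivity of $\ell$ and
integration over $u$ give $\ell(h)\le4\eta$.
\end{proof}

\subsection{Application to SIN groups}

\begin{proof}[Proof of Theorem~\ref{thm:SIN}]
Let $X$ be a $G$-flow with an invariant measure $\mu$, and let
$\varphi\in C(X,[0,1])$. We claim that for each $r$,
\begin{equation}\label{eq:modulus}
  \omega_r(\delta)\longrightarrow0\qquad(\delta\downarrow0).
\end{equation}
Given $\varepsilon>0$, compactness of $X$ yields an identity neighborhood
$V\subseteq G$ such that $|\varphi(ax)-\varphi(x)|\le\varepsilon$ for all
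$a\in V$ and $x\in X$. We may take $V$ conjugation-invariant. For small
$\delta$, every $a\in\SU(r)$ with $\|a-I\|_{\op}\le\delta$ is mapped into
$V$. By the spectral theorem, each matrix in the definition of
$\omega_r(\delta)$ is conjugate in $\SU(\infty)$ to such an $a$. This
proves \eqref{eq:modulus}.

Fix $h\in\SU(k)$. In \eqref{eq:main-estimate}, let $m\to\infty$ using
\eqref{eq:GM}, and then let $\delta\downarrow0$ using \eqref{eq:modulus}.
We get $\ell(h)=0$, and Lemma~\ref{lem:whirly} applies.
\end{proof}

\section{Direct limits and flows without fixed points}\label{sec:limit}

\subsection{Actions on disks}

The construction rests on the following result.

\begin{thm}[Oliver {\cite[Theorem~4]{Oliver}}]\label{thm:Oliver}
Every compact Lie group $L$ acts smoothly on a closed disk $D(L)$ in such
a way that, for each closed subgroup $S\subseteq L$, the set $D(L)^S$ is
contractible if $S$ is solvable and empty otherwise.
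\end{thm}

Oliver's theorem is formulated for a \emph{separating family} of subgroups,
and we have stated it for the family of solvable closed subgroups. This
family is stable under conjugation, passage to closed subgroups and
solvable extensions. It is also closed under Hausdorff limits, since the
solvable subgroups of a given linear group have bounded derived length.

All stabilizers in $D(L)$ are solvable. The disk is universal for this
property, in the following sense.

\begin{lem}\label{lem:universal}
Let $\widetilde L\to L$ be a continuous homomorphism of compact Lie groups.
Let $M$ be a compact smooth $\widetilde L$-manifold, possibly with
boundary, whose stabilizers are solvable. Then there is a smooth
$\widetilde L$-equivariant map $M\to D(L)$.
\end{lem}

\begin{proof}
By \cite{Illman}, $M$ is a finite equivariant CW complex. Its cells are of
the form $\widetilde L/S\times B^j$, where $B^j$ is a ball and $S$ is a
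stabilizer. Extending an equivariant map over such a cell amounts to
extending a map $\partial B^j\to D(L)^S$ over $B^j$. The image of $S$ in
$L$ is closed and solvable, so $D(L)^S$ is nonempty and contractible, and
the extension exists. Induction over the cells gives a continuous
equivariant map. Push it into the interior of $D(L)$ along an invariant
collar, and approximate it by a smooth equivariant map
\cite[Chapter~VI, \S4]{Bredon}.
\end{proof}

\subsection{Towers of compact spaces}

Let $G=\bigcup_nK_n$ be as in Theorem~\ref{thm:limit}.

\begin{lem}\label{lem:tower}
For $n\ge m$, let $Z_n$ be a $K_n$-flow and let
$\theta_n:Z_{n+1}\to Z_n$ be continuous and $K_n$-equivariant. Then
$Z:=\varprojlim Z_n$ is a $G$-flow, and each projection $\pi_n:Z\to Z_n$ is
$K_n$-equivariant.
\end{lem}

\begin{proof}
The space $Z$ is nonempty, compact and Hausdorff. For each $r\ge m$ it is
also the inverse limit of the tower $(Z_n)_{n\ge r}$, which consists of
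$K_r$-flows and $K_r$-equivariant maps. So $K_r$ acts continuously on $Z$.
These actions agree on overlaps, because they agree on all sufficiently
late coordinates. Now apply Lemma~\ref{lem:continuity}.
\end{proof}

\begin{lem}\label{lem:quotients}
Let $N_m$ be a closed normal subgroup of $K_m$ with Lie quotient. There are
closed normal subgroups $N_n\subseteq K_n$, $n>m$, with Lie quotients, such
that $K_n\cap N_{n+1}\subseteq N_n$ for all $n\ge m$.
\end{lem}

\begin{proof}
Suppose $N_n$ has been chosen. The Lie group $K_n/N_n$ has an open identity
neighborhood containing no nontrivial subgroup. Its preimage in $K_n$ has
the form $K_n\cap O$ with $O$ open in $K_{n+1}$. By the Peter--Weyl
theorem, $O$ contains a closed normal subgroup $N_{n+1}$ of $K_{n+1}$ with
Lie quotient. The image of $K_n\cap N_{n+1}$ in $K_n/N_n$ is then trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
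(1) Take $Z_n:=D(K_n)$. The restricted action of $K_n$ on $Z_{n+1}$ has
solvable stabilizers, so Lemma~\ref{lem:universal} provides smooth
$K_n$-equivariant maps $\theta_n:Z_{n+1}\to Z_n$. The flow $Z$ of
Lemma~\ref{lem:tower} is metrizable. For $z\in Z$, the stabilizer of $z$ in
$K_n$ fixes $\pi_n(z)$ and is therefore solvable.

(2) Suppose first that some $K_m$ has a nonsolvable Lie quotient $K_m/N_m$.
Choose the $N_n$ by Lemma~\ref{lem:quotients}, and put $L_n:=K_n/N_n$ and
$Z_n:=D(L_n)$. The group $K_n/(K_n\cap N_{n+1})$ is a closed subgroup of
$L_{n+1}$ and maps onto $L_n$. Lemma~\ref{lem:universal} therefore gives
$K_n$-equivariant maps $Z_{n+1}\to Z_n$. Since $K_m$ fixes no point of
$Z_m$, the flow $\varprojlim Z_n$ has no fixed point.

Now suppose that all Lie quotients of all the $K_n$ are solvable. The
identity component $K_n^0$ maps to a torus in each Lie quotient of $K_n$,
so it is abelian. Hence $A:=\bigcup_nK_n^0$ is an abelian normal subgroup
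of $G$. Its double centralizer $B:=C_G(C_G(A))$ is an abelian normal
subgroup containing $A$, and $B\cap K_n$ is closed in $K_n$ for every $n$.

If $B=G$, then $G$ is abelian. A nontrivial character of some $K_m$ extends
successively to all the later $K_n$. This defines an action of $G$ on the
circle by rotations, without fixed points.

If $B\ne G$, the groups $Q_n:=K_n/(K_n\cap B)$ form an increasing sequence
of profinite groups, and some $Q_m$ has a nontrivial finite quotient
$Q_m/N_m$. Apply Lemma~\ref{lem:quotients} to this sequence, and let $Q_n$
act by left translations on the finite set $Z_n:=Q_n/N_n$. Every point of
$Z_{n+1}$ has stabilizer $Q_n\cap N_{n+1}\subseteq N_n$ in $Q_n$. So a
$Q_n$-equivariant map $Z_{n+1}\to Z_n$ can be defined orbit by orbit.
Again $\varprojlim Z_n$ is a $G$-flow without fixed points.
\end{proof}

\section{Fixed points of subgroups via the Sullivan conjecture}
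\label{sec:toral}

\subsection{A Borsuk--Ulam theorem for $\SU(\infty)$}

In this section $p$ is a prime. We write $Y^\wedge_p$ for the functorial
Bousfield--Kan $p$-completion of $Y$ \cite{BK}, and $Y^{hP}$ for the
homotopy fixed points of an action of $P$ on $Y$. Completions and mapping
spaces are formed after passing to singular simplicial sets. We use two
theorems.

\begin{itemize}
\item[(A)] (McGibbon \cite{McGibbon}.) If $E$ is a connected infinite loop
space with torsion fundamental group and $S$ is a finite nilpotent CW
complex, then the space of based maps from $E$ to the profinite completion
of $S$ is weakly contractible.
\item[(B)] (The generalized Sullivan conjecture \cite{Carlsson,DMN,Lannes}.)
If $P$ is a finite $p$-group and $S$ is a finite $P$-CW complex, then the
natural map $(S^P)^\wedge_p\to(S^\wedge_p)^{hP}$ is a weak equivalence. In
particular, $(S^\wedge_p)^{hP}$ is empty if $S^P$ is empty.
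\end{itemize}

\begin{lem}\label{lem:BU}
Let $P\subset\SU(\infty)$ be a finite $p$-group, acting on $\Gind$ by left
translations. Let $S$ be the unit sphere of an orthogonal representation of
$P$ of finite dimension at least three. If there is a continuous
$P$-equivariant map $\Gind\to S$, then $S^P\ne\emptyset$.
\end{lem}

\begin{proof}
By Bott periodicity, the simply connected space $E:=\Gind$ has the homotopy
type of an infinite loop space. Put $Y:=S^\wedge_p$. Since $S$ is a simply
connected finite complex, its profinite completion is weakly equivalent to
the product of its completions at all primes. Thus (A) shows that the based
mapping space $\map_*(E,Y)$ is weakly contractible.

As $Y$ is connected, evaluation $\map(E,Y)\to Y$ at the base point is a
weak equivalence. The same then holds for its section
\[
  \kappa:Y\longrightarrow\map(E,Y),
\]
the inclusion of the constant maps. The map $\kappa$ is $P$-equivariant for
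the conjugation action on the target. It therefore induces a weak
equivalence $Y^{hP}\to\map(E,Y)^{hP}$.

An equivariant map $E\to S$, followed by the natural map $S\to Y$, is a
$P$-fixed point of $\map(E,Y)$. Hence $\map(E,Y)^{hP}$ is nonempty, and so
is $Y^{hP}$. By (B), $S^P$ is nonempty.
\end{proof}

\subsection{Application to flows}

\begin{proof}[Proof of Theorem~\ref{thm:toral}]
Let $X$ be a flow of $\Gind$. First let $P\subset\SU(\infty)$ be a finite
$p$-group, and suppose that $X^P=\emptyset$. Let $V$ be the space of real
functions on $P$ with mean zero, with the left regular action. Then
$V^P=\{0\}$. For $\varphi\in C(X,\mathbb R)$ define an equivariant map
$\Phi_\varphi:X\to V$ by
\[
  \Phi_\varphi(x)(h):=\varphi(h^{-1}x)-\frac1{|P|}\sum_{g\in P}\varphi(gx).
\]
It is nonzero at $x$ whenever $\varphi$ is nonconstant on the orbit $Px$.
By compactness there are $\varphi_1,\dots,\varphi_r$, with $r\ge3$, for
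which $(\Phi_{\varphi_1},\dots,\Phi_{\varphi_r})$ vanishes nowhere.
Normalizing gives an equivariant map from $X$ to the unit sphere of
$V^{\oplus r}$. Its composition with an orbit map $\Gind\to X$ contradicts
Lemma~\ref{lem:BU}. Thus $X^P\ne\emptyset$.

Next let $P$ be as in (1), with identity component $T$ and with $P/T$ a
finite $p$-group. Let $T_\infty$ be the dense subgroup of elements of $T$
of $p$-power order. The group $T/T_\infty$ is uniquely $p$-divisible, so
$H^2(P/T;T/T_\infty)=0$ and the extension $P/T_\infty\to P/T$ splits. The
preimage $P_\infty\subseteq P$ of a complement is an extension of $P/T$ by
$T_\infty$. It is therefore dense in $P$ and is a directed union of finite
$p$-groups. Their fixed sets are closed and nonempty, so
$X^P=X^{P_\infty}\ne\emptyset$ by compactness.

Finally, finitely many commuting elements of $\SU(\infty)$ lie in a maximal
torus of some $\SU(n)$, and so have a common fixed point by (1).
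Compactness gives (2).
\end{proof}

\begin{rem}
The list in Theorem~\ref{thm:toral} is not exhaustive. If
$P\subseteq\SU(k)$ is as in (1), then $X^P$ is a flow for the copy of
$\Gind$ acting on the coordinates beyond $k$. Iterating, any product of
such groups on disjoint blocks of coordinates has a fixed point, even when
the primes differ. By Theorem~\ref{thm:limit}, no nonsolvable subgroup of
$\SU(n)$ can be added to the list.
\end{rem}

\section{Weighted trace norms}\label{sec:weights}

The norm $\|\cdot\|_w$ is submultiplicative, invariant under adjoints, and
dominates the trace norm. Put $\su(\infty):=\bigcup_n\su(n)$ and
\[
  \rho(u,v):=\inf\Bigl\{\sum_{i=1}^r\|A_i\|_w\Bigm|
     uv^{-1}=e^{A_1}\cdots e^{A_r},\ A_i\in\su(\infty)\Bigr\}.
\]
Submultiplicativity gives $\|u-I\|_w\le e^{\rho(u,I)}-1$. Conversely, if
$\|u-I\|_w\le1/2$, then the logarithmic series gives a skew-Hermitian $A$
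with $e^A=u$ and $\|A\|_w\le2\|u-I\|_w$. Its trace lies in
$2\pi\mathrm i\mathbb Z$ and has modulus at most one, so
$A\in\su(\infty)$. Thus $\rho$ is a right-invariant metric defining the
topology of $G_w$. Below, ``Lipschitz'' refers to $\rho$, and
\[
  \partial_Af(u):=\left.\frac{d}{dt}\right|_{t=0}f(e^{tA}u).
\]

For a compact subset $Y$ of a Euclidean space and $\Lambda>0$, let
$\mathcal L(\Lambda,Y)$ be the set of $\Lambda$-Lipschitz maps $G_w\to Y$.
It is compact and metrizable for pointwise convergence. The formula
$(gF)(u):=F(ug)$ makes it a $G_w$-flow, with joint continuity following
from
\[
  |F'(ug')-F(ug)|\le|F'(ug)-F(ug)|+\Lambda\rho(ug',ug).
\]
Its fixed points are the constant maps.

The next lemma is a weighted version of \cite[Lemmas~9 and~10]{CSUY}.

\begin{lem}\label{lem:weighted}
Let $2\le k<n$ and $h\in\SU(k)$. If $f:\SU(n)\to\mathbb R$ is
$\Lambda$-Lipschitz, then
\begin{equation}\label{eq:weighted}
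  \int|f(hu)-f(u)|^2\,d\nu_n(u)\le\varepsilon_{k,n}\Lambda^2,
  \qquad
  \varepsilon_{k,n}:=\frac{8\sum_{i\le k}w_i^2}{\sum_{k<j\le n}w_j^{-2}}.
\end{equation}
\end{lem}

\begin{proof}
Right convolution does not increase Lipschitz constants, so we may assume
that $f$ is smooth. With matrix units $E_{ij}$, put
$X_{ij}:=(E_{ij}-E_{ji})/\sqrt2$ and
$Y_{ij}:=\mathrm i(E_{ij}+E_{ji})/\sqrt2$. For $k<j\le n$ set
\[
  \mathcal E_j(f):=\sum_{i\le k}\int
  \bigl(|\partial_{X_{ij}}f|^2+|\partial_{Y_{ij}}f|^2\bigr)\,d\nu_n.
\]
Let $P_kf$ be the average of $f$ over left translations by $\SU(k)$. The
case $n=k+1$ of \cite[Lemma~9]{CSUY} states that
$\|f-P_kf\|_2^2\le\mathcal E_{k+1}(f)$ for smooth functions on $\SU(k+1)$.
Apply it on each right coset of the copy of $\SU(k+1)$ acting on the
coordinates $1,\dots,k,j$, and integrate. This gives
\begin{equation}\label{eq:gap}
  \|f-P_kf\|_2^2\le\mathcal E_j(f)\qquad(k<j\le n).
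\end{equation}

Fix $u$. For traceless Hermitian $n\times n$ matrices $A$ we have
$|\partial_{\mathrm iA}f(u)|\le\Lambda\|WAW\|_{S_1}$. By the Hahn--Banach
theorem, $\partial_{\mathrm iA}f(u)=\Tr(BWAW)$ for some Hermitian $B$ with
$\|B\|_{\op}\le\Lambda$. Hence
\[
  |\partial_{X_{ij}}f(u)|^2+|\partial_{Y_{ij}}f(u)|^2
  =2w_i^2w_j^2|B_{ij}|^2.
\]
Each row of $B$ has Euclidean norm at most $\Lambda$, so
\[
  \sum_{k<j\le n}w_j^{-2}\mathcal E_j(f)\le2\Lambda^2\sum_{i\le k}w_i^2.
\]
Combine this with \eqref{eq:gap} and with
$\|f(h\,\cdot)-f\|_2\le2\|f-P_kf\|_2$ to obtain \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
\emph{Divergent sums.} Assume $\sum_jw_j^{-2}=\infty$, so that
$\varepsilon_{k,n}\to0$ as $n\to\infty$. Let $X,\mu,\varphi$ be as in
Lemma~\ref{lem:whirly}, and let $h\in\SU(k)$ and $\varepsilon>0$. Choose
$\delta>0$ such that $|\varphi(ax)-\varphi(x)|\le\varepsilon$ for all $x$
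whenever $\rho(a,I)\le\delta$. For each $x$, the function
\[
  f_x(u):=\inf_{v\in G_w}\bigl(\varphi(vx)+\rho(u,v)/\delta\bigr)
\]
is $\delta^{-1}$-Lipschitz and differs from $\varphi(ux)$ by at most
$\varepsilon$. Lemma~\ref{lem:weighted} yields
\[
  \int|\varphi(hux)-\varphi(ux)|\,d\nu_n(u)
  \le2\varepsilon+\delta^{-1}\sqrt{\varepsilon_{k,n}}.
\]
Integrate over $x$ using the invariance of $\mu$. Letting $n\to\infty$ and
then $\varepsilon\downarrow0$ gives \eqref{eq:vanishing}, so $G_w$ is
whirly amenable.

\emph{Convergent sums.} Assume $\sum_jw_j^{-2}<\infty$. The standard
Gaussian measure $\gamma$ on $\mathbb C^{\mathbb N}$ is
$\SU(\infty)$-invariant, and $\|\xi\|_-:=\|W^{-1}\xi\|_{\ell^2}$ is finite
for $\gamma$-almost every $\xi$. For such $\xi$ put
\[
  F_\xi(u):=\frac{(u\xi)_1}{1+\|u\xi\|_-}.
\]
We have $|\xi_1|\le w_1\|\xi\|_-$, and $\|A\xi\|_-\le\|A\|_w\|\xi\|_-$ for
$A\in\su(\infty)$. Consequently $|F_\xi|\le w_1$ and
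$|\partial_AF_\xi|\le2w_1\|A\|_w$. So $\xi\mapsto F_\xi$ is an equivariant
Borel map into $\mathcal L(2w_1,Y)$, where $Y\subset\mathbb C$ is the disk
of radius $w_1$. The image of $\gamma$ is an invariant measure on this
flow. It gives no mass to the fixed points, because $F_\xi$ takes opposite
nonzero values at $I$ and $\diag(-1,-1,1,1,\dots)$ when $\xi_1\ne0$. Thus
$G_w$ is not whirly amenable.

\emph{Rapidly growing weights.} Let $Z=\varprojlim D(\SU(n))$ be the flow
from the proof of Theorem~\ref{thm:limit}(1), whose bonding maps are
smooth. Regard $D:=D(\SU(2))$ as a Euclidean disk, fix $z\in Z$, and put
$f(u):=\pi_2(uz)\in D$. For $g\in\SU(n)$ and $u\in\SU(\infty)$,
\[
  f(gu)=(\theta_2\circ\dots\circ\theta_{n-1})\bigl(g\,\pi_n(uz)\bigr).
\]
Hence $\partial_Af(u)$ is linear in $A$. By compactness of $D(\SU(n))$,
there are constants $C_n\ge1$ with
\[
  |\partial_Af(u)|\le C_n\|A\|_{S_1}
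  \qquad(A\in\su(n),\ u\in\SU(\infty)).
\]
Every $A=(a_{ij})\in\su(\infty)$ is the finite sum, over $n\ge2$, of the
matrices
\[
  A_n:=\sum_{i<n}(a_{in}E_{in}+a_{ni}E_{ni})+a_{nn}(E_{nn}-E_{11})
  \in\su(n).
\]
These satisfy $\|A_n\|_{S_1}\le4\|Ae_n\|\le4\|A\|_w/w_n$. Put $c_1:=1$ and
$c_n:=2^nC_n$ for $n\ge2$. If $w_n\ge c_n$ for all $n$, then
$|\partial_Af|\le2\|A\|_w$, so $f\in\mathcal L(2,D)$.

The maps $F\in\mathcal L(2,D)$ with $F(hu)=hF(u)$ for all $h\in\SU(2)$ and
$u\in G_w$ form a closed invariant set, which contains $f$. None of them is
constant, because $\SU(2)$ fixes no point of $D$. This set is therefore a
$G_w$-flow without fixed points.
\end{proof}

\end{document}
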